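\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,array}
\usepackage[margin=28mm]{geometry}

\newcommand{\FF}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\psl}{\mathrm{L}}
\newcommand{\psu}{\mathrm{U}}
\newcommand{\psp}{\mathrm{S}}
\newcommand{\oo}{\mathrm{O}}
\newcommand{\alt}{\mathrm{A}}
\newcommand{\rmn}[1]{\mathrm{#1}}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Root elements and the independence property]{Long root elements and\\
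the independence property for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group has the \emph{independence property} if any two elements, neither
a power of the other, lie together in a minimal generating set. Freedman,
Lucchini, Nemmi and Roney-Dougal classified these groups and showed that they
are supersoluble. We give a shorter proof of the full classification. For groups
of Lie type of unbounded rank, arguments with long root elements replace the
determination of the maximal overgroups of a semisimple element. The reduction
to simple groups takes one short lemma, and the supersoluble case is settled
using affine hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

A generating set for a finite group $G$ is \emph{minimal} if it ceases to
generate when any element is removed. Two distinct elements of $G$ are
\emph{independent} if some minimal generating set contains both. We call two
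elements \emph{comparable} if one is a power of the other. Comparable elements
are never independent, and $G$ has the \emph{independence property} if all
incomparable pairs are independent.

The purpose of this paper is to give a simpler proof of the following result of
Freedman, Lucchini, Nemmi and Roney-Dougal \cite[Theorem 5]{flnr}. As usual,
$\Phi(H)$ is the Frattini subgroup of $H$.

\begin{mainthm}\label{thm:main}
The finite groups with the independence property are precisely the following:
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item the cyclic groups of prime power order;
\item the quaternion group $Q_8$; and
\item the groups $(V_1^{\delta_1}\times\dots\times V_r^{\delta_r})\rtimes H$,
with $r\ge0$, each $\delta_i\ge1$, $H$ abelian, and each $V_i$ an $H$-module of
prime order with non-trivial action, that satisfy the conditions below. For
$h\in H$, put $I_h:=\{i\mid h\in C_H(V_i)\}$.
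\begin{enumerate}[label={(\alph*)},font=\upshape]
\item $|H/C_H(V_i)|$ is prime whenever $\delta_i=1$.
\item The primes $|V_1|,\dots,|V_r|$ are distinct.
\item None of these primes divides $|H|$.
\item Whenever $x,y\in H$ satisfy $y\in\gen x\Phi(H)$ and $I_x\subseteq I_y$,
they are comparable, and moreover $y\in\gen x$ if $I_x\ne\varnothing$.
\end{enumerate}
\end{enumerate}
In particular, all of these groups are supersoluble.
\end{mainthm}

That $|V_i|$ is prime is left implicit in the statement in \cite{flnr}. It is a
standing assumption in \cite[\S4]{flnr}, and is needed to exclude groups such as
$\alt_4$.

For $x\in G$, let $\Phi_G(x)$ be the intersection of the maximal subgroups of
$G$ that contain $x$, with $\Phi_G(x):=G$ if there are none. The hardest step in
\cite{flnr} is to find non-commuting elements $x$ and $y\in\Phi_S(x)$ in each
non-abelian simple group $S$. This is done by determining the maximal overgroups
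of a suitable element and showing that, for all but three groups $S$, they are
pairwise non-conjugate. It uses the classifications of overgroups of Singer
cycles and of elements whose orders have primitive prime divisors, a long
analysis of the orthogonal groups of plus type, and computations in GAP and
Magma. We show that a weaker statement is enough.

\begin{mainthm}\label{thm:simple}
Every non-abelian finite simple group $S$ has incomparable elements $x$ and $y$
with $y\in\Phi_S(x)$.
\end{mainthm}

The gain is that $x$ and $y$ may now commute. In odd characteristic we take
$x=ut$, where $u$ is a long root element and $t$ is a semisimple element
commuting with it. A maximal subgroup containing $x$ is either parabolic or
contains a root element opposite to $u$. In both cases a few lines show that it
contains the central involution of a fixed subgroup $\SL_2(q)$, and we never
need to identify it further. In characteristic two we use a square root of $u$
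instead.

Our proof still depends on the classification of finite simple groups. It uses
published lists of maximal subgroups only for some families of twisted rank at
most three, the sporadic groups, and fifteen other groups, and it requires no
new machine computation. The one other substantial input, beyond textbook
results, is the classical description of irreducible groups generated by
transvections, which we use for linear and unitary groups in characteristic two.
We do not reprove the stronger results on almost simple groups in \cite{flnr},
or the results there on rank-independence.

Several elementary steps come from earlier work. Proposition~\ref{prop:frattini}
is proved as in \cite[\S3]{flnr}, and the pairs of elements tested in
Proposition~\ref{prop:necessary} are those of \cite[\S4]{flnr}.
Lemma~\ref{lem:subnormal} extends an argument given for almost simple groups in
\cite[\S2.1]{flnr}, which in turn adapts \cite[Lemma 2.4]{bgk}. The closest
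later work that we know is Lucchini's classification \cite{lucchini} of the
groups whose cyclic subgroups are intersections of maximal subgroups. That paper
takes its result on simple groups from \cite{flnr}. Our treatment of abelian
normal subgroups, and our calculation of $\Phi_G(x)$ for supersoluble $G$, are
close to arguments found there.

We prove Theorem~\ref{thm:simple} in Section~\ref{sec:simple}, deduce
supersolubility in Section~\ref{sec:reduction}, and complete the proof of
Theorem~\ref{thm:main} in Section~\ref{sec:supersoluble}. Simple groups are named
as in the ATLAS \cite{atlas}. The sign $\epsilon$ in $\psl_n^\epsilon(q)$ and
$\SL_n^\epsilon(q)$ is $+$ for linear and $-$ for unitary groups, and
${}^gx:=gxg^{-1}$.

\section{Intersections of maximal subgroups of simple groups}\label{sec:simple}

In this section we work through the finite simple groups to prove
Theorem~\ref{thm:simple}.

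\subsection{Preliminary results}

\begin{lemma}\label{lem:torus}
Let $T=\gen x$ be a self-centralising subgroup of a finite group $S$, with
$N_S(T)/T$ cyclic. Suppose that $T\ne S$, and that a prime $d$ divides
$|N_M(T):T|$ for every maximal subgroup $M$ containing $T$. Then $\Phi_S(x)$
contains an element that does not commute with $x$.
\end{lemma}

\begin{proof}
Each $N_M(T)/T$ contains the unique subgroup of order $d$ in $N_S(T)/T$.
\end{proof}

\begin{lemma}\label{lem:jordan}
Let $U$ be a unipotent group of linear maps of $V=V'\oplus V''$ that stabilises
$V'$ and acts trivially on $V''$. If $v\in U$ has a single Jordan block on $V'$,
then every $v$-invariant subspace of $V$ is $U$-invariant.
\end{lemma}

\begin{proof}
The group $U$ stabilises a complete flag $0=E_0<E_1<\cdots$ of $V'$, which must
be the unique one stabilised by $v$. If the component of $a\in V$ in $V'$ lies
in $E_j\setminus E_{j-1}$, then the vectors $(v-1)^ia$ with $i\ge1$ span
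$E_{j-1}$. This space contains $(y-1)a$ for all $y\in U$.
\end{proof}

\subsection{Alternating groups, sporadic groups and groups of small rank}

\begin{prop}\label{prop:alt}
Theorem~\ref{thm:simple} holds for $\alt_n$ with $n\ge8$.
\end{prop}

\begin{proof}
Let $x:=(1,2,3,4,5)$ and $y:=(1,2,3)$, and let $M$ be a maximal subgroup
containing $x$. By Jordan's theorem \cite[Theorem 13.9]{wielandt}, $M$ is not
primitive. If $M$ is intransitive, then $y$ stabilises its orbits. If $M$ is
imprimitive, then $x$ fixes every block, since otherwise it would move at least
ten points. Hence $y$ also fixes every block. In both cases
$\gen{M,y}\ne\alt_n$, so $y\in M$.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\caption{Families of small rank. For $\rmn G_2(q)$, take $\epsilon=-$ if
$q\equiv1\pmod3$, and $\epsilon=+$ otherwise.}\label{tab:families}
\begin{tabular}{|l|l|l|c|}
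\hline
$S$ & $|T|$ & Maximal overgroups & $d$\\
\hline\hline
$\psl_2(q)$, $q=8$ or $q\ge11$ & $(q+1)/(2,q-1)$ & $T.2$ & 2\\
$\psl_3^\epsilon(q)$, not in Table~\ref{tab:single} &
 $(q^2+\epsilon q+1)/(3,q-\epsilon)$ & $T.3$ & 3\\
$\psl_4^\epsilon(q)$, $q\ge4$ even & $q^3-\epsilon$ &
 $q^3{:}\GL_3(q)$, $\rmn{GU}_3(q)$ & 3\\
$\psp_4(q)$, $q\ge4$ even & $q^2+1$ & $\psl_2(q^2).2$ & 2\\
\hline
${}^2\rmn B_2(q)$, $q\ge8$ & $q+\sqrt{2q}+1$ & $T.4$ & 2\\
${}^2\rmn G_2(q)$, $q\ge27$ & $q+\sqrt{3q}+1$ & $T.6$ & 2\\
$\rmn G_2(q)$, $q\ge3$ & $q^2+\epsilon q+1$ &
 $\SL_3^\epsilon(q).2$; $\psl_2(13)$ if $q\le4$ & 3\\
${}^3\rmn D_4(q)$ & $q^4-q^2+1$ & $T.4$ & 2\\
${}^2\rmn F_4(q)$, $q\ge8$ & $q^2+q+1+(q+1)\sqrt{2q}$ & $T.12$ & 2\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\caption{Individual groups.}\label{tab:single}
\begin{tabular}{|>{\raggedright\arraybackslash}p{5.4cm}|c|
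>{\raggedright\arraybackslash}p{6.6cm}|c|}
\hline
$S$ & $|T|$ & Maximal overgroups & $d$\\
\hline\hline
$\alt_5$, $\alt_6$, $\psu_4(2)$ & 5 &
 $5{:}2$, $\alt_5$, $2^4{:}\alt_5$, $\rmn S_6$ & 2\\ \hline
$\alt_7$, $\psl_3(4)$, $\psu_3(3)$, $\psu_3(5)$, $\psu_4(3)$, $\oo_8^+(2)$,
 $\rmn J_2$ & 7 & $\psl_2(7)$, $\psl_2(7){:}2$, $\alt_7$, $2^6{:}\alt_8$,
 $\alt_9$, $\psl_3(4)$, $\psu_3(3)$, $\psp_6(2)$ & 3\\ \hline
$\psu_6(2)$, $\rmn M_{11}$, $\rmn M_{12}$, $\rmn M_{22}$, $\rmn J_1$, HS, McL,
 Suz & 11 & $11{:}10$, $\psl_2(11)$, $\psu_5(2)$, $\rmn M_{11}$,
 $3^5{:}\rmn M_{11}$, $\rmn M_{12}{:}2$, $\rmn M_{22}$ & 5\\ \hline
$\psl_4(3)$, $\oo_7(3)$, $\oo_8^+(3)$, $\rmn{Fi}_{22}$ & 13 &
 $3^3{:}\psl_3(3)$, $3^{3+3}{:}\psl_3(3)$, $\psl_4(3){:}2$, $3^6{:}\psl_4(3)$,
 $\rmn G_2(3)$, $\oo_7(3)$, ${}^2\rmn F_4(2)'$ & 3\\ \hline
${}^2\rmn F_4(2)'$ & 13 & $\psl_3(3){:}2$, $\psl_2(25)$ & 2\\ \hline
He & 17 & $\psp_4(4){:}2$ & 2\\ \hline
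$\rmn J_3$, HN, O'N, Th & 19 & $\psl_2(19)$, $\psl_2(19){:}2$, $\psl_3(7){:}2$,
 $\psu_3(8){:}3$, $\psu_3(8){:}6$, $\rmn J_1$ & 3\\ \hline
$\rmn M_{23}$, $\rmn M_{24}$, $\rmn{Co}_1$, $\rmn{Co}_2$, $\rmn{Co}_3$,
 $\rmn{Fi}_{23}$ & 23 & $23{:}11$, $\psl_2(23)$, $\rmn M_{23}$,
 $2^{11}.\rmn M_{23}$, $2^{11}{:}\rmn M_{24}$, $\rmn{Co}_2$, $\rmn{Co}_3$ & 11\\
 \hline
Ru, $\rmn J_4$, $\rmn{Fi}_{24}'$ & 29 & $\psl_2(29)$, $29{:}28$, $29{:}14$ & 7\\
 \hline
$\oo_8^-(3)$ & 41 & $\psl_2(81).2$ & 2\\ \hline
B & 47 & $47{:}23$ & 23\\ \hline
Ly & 67 & $67{:}22$ & 11\\ \hline
M & 71 & $\psl_2(71)$ & 5\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:tables}
Theorem~\ref{thm:simple} holds for the simple groups in
Tables~\ref{tab:families} and~\ref{tab:single}.
\end{prop}

\begin{proof}
Each $S$ has a self-centralising cyclic subgroup $T$ of the stated order, with
$N_S(T)/T$ cyclic. It is a maximal torus in Table~\ref{tab:families}, and a Sylow
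subgroup of prime order in Table~\ref{tab:single}. Every maximal subgroup
containing $T$ has one of the shapes in the third column. For the classical
families this is read from \cite[Tables 8.1--8.6, 8.8--8.11, 8.14]{bhrd}, and for
the exceptional families from \cite[Table 6]{gm}. In Table~\ref{tab:single} we
have listed all maximal subgroups of order divisible by $|T|$; see
\cite{atlas,wilson}, and \cite{dlp} for the Monster. In each listed group the
index of $T$ in its normaliser is divisible by $d$, so Lemma~\ref{lem:torus}
applies.
\end{proof}

\subsection{Long root elements}

In view of the exceptional isomorphisms, we may assume from now on that $S$ is a
group of Lie type that is not isomorphic to any group treated above. Our
reference for standard facts about these groups is \cite{mt}.

\begin{notation}\label{not:lie}
Write $S=G/Z(G)$, where $G=\al G^\sigma$ is quasisimple, $\al G$ is a simply
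connected simple algebraic group over $k:=\overline{\FF}_p$, and $\sigma$ is the
Frobenius endomorphism of an $\FF_q$-structure. When a bold letter denotes a
$\sigma$-stable subgroup, the corresponding light letter denotes its fixed points.

Fix a $\sigma$-stable maximal torus in a $\sigma$-stable Borel subgroup $\al B$,
label the roots as in Bourbaki, and let $\al R_\gamma=\{x_\gamma(c)\mid c\in k\}$
be the root subgroups. Let $\alpha$ be the highest root, and put
\[
\al R:=\al R_\alpha,\qquad \al K:=\gen{\al R_\alpha,\al R_{-\alpha}},\qquad
u:=x_\alpha(1).
\]
We choose parameters so that the $x_{\pm\alpha}(c)$ with $c\in\FF_q$ are the
elementary matrices of $K\cong\SL_2(q)$. Let $s\in K$ satisfy
${}^sx_\alpha(c)=x_{-\alpha}(-c)$ for all $c$. Finally, let $\al Q$ and $\al L$ be
the unipotent radical and standard Levi factor of the parabolic subgroup
$\al P:=N_{\al G}(\al R)$.
\end{notation}

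Recall that $\gen{\gamma,\beta^\vee}\in\{0,\pm1\}$ whenever $\beta$ is a long root
and $\gamma\ne\pm\beta$ is a root. The roots of $\al L$ are those orthogonal to
$\alpha$. The derived group $\al L'$ centralises $\al K$, and
$[\al Q,\al Q]\le\al R\le Z(\al Q)$.

The maximal subgroups of $G$ are the preimages of those of $S$. It therefore
suffices to find $x\in G$ and $y\in\Phi_G(x)$ whose images in $S$ are
incomparable. Note that a subgroup containing $x$ contains the unipotent and
semisimple parts of $x$.

\begin{lemma}\label{lem:opposite}
Let $M$ be a maximal subgroup of $G$ containing $u$. If $M$ is parabolic, then
$R\le M$. Otherwise, $M$ contains ${}^gx_{-\alpha}(c)$ for some $g\in Q$ and
$c\in\FF_q^\times$.
\end{lemma}

\begin{proof}
Every parabolic subgroup of $\al G$ contains a maximal torus of $\al B$, and this
torus is transitive on $\al R\setminus\{1\}$. This proves the first claim.

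If $M$ is not parabolic, then $O_p(M)=1$ by the Borel--Tits Theorem
\cite[Theorem 26.5]{mt}. By the Baer--Suzuki Theorem
\cite[Theorem 3.8.2]{gorenstein}, there is an $m\in M$ such that $\gen{u,{}^mu}$
is not a $p$-group. Take a Bruhat decomposition $m=b\dot wb'$, with $b,b'\in B$.
Then $\gen{u,{}^mu}\le{}^b\gen{\al R_\alpha,\al R_{w\alpha}}$, and the latter group
is unipotent unless $w\alpha=-\alpha$. Hence $w\alpha=-\alpha$, so
$m\in BsP=QsP$, and ${}^mu$ has the required form.
\end{proof}

\subsection{Groups in odd characteristic}

Suppose that $p$ is odd, and let $z:=\alpha^\vee(-1)$ be the unique involution of
$K$. The next lemma is the main idea of the paper.

\begin{lemma}\label{lem:key}
Let $t\in G$ be a semisimple element that centralises $\al K$ and satisfies
$C_{\al G}(t)\le C_{\al G}(z)$. Then $z\in\Phi_G(ut)$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal subgroup containing $u$ and $t$. If $M=\al M^\sigma$ is
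parabolic, then $t$ lies in a maximal torus of $\al M$. This torus centralises
$z$, and so contains $z$.

Otherwise, $M$ contains $u'={}^gx_{-\alpha}(c)$ as in Lemma~\ref{lem:opposite}.
Now $u$ and $u'$ are non-commuting unipotent elements of ${}^gK\cong\SL_2(q)$, so
$\gen{u,u'}$ has even order by Dickson's theorem
\cite[Theorem 2.8.4]{gorenstein}. Hence ${}^gz\in M$.

Let $C$ be the abelian $p'$-group $\gen{t,z}$. As ${}^gz\in Qz$, the soluble group
$M\cap QC$ maps onto $QC/Q$. By Hall's theorem, $t$ lies in a Hall $p'$-subgroup
of $M\cap QC$, and this subgroup is ${}^hC$ for some $h\in Q$. The elements $t$
and ${}^ht$ of ${}^hC$ agree modulo $Q$, so they are equal. Thus $h$ centralises
$t$, and therefore $z={}^hz\in M$.
\end{proof}

\begin{prop}\label{prop:odd}
Theorem~\ref{thm:simple} holds when $p$ is odd.
\end{prop}

\begin{proof}
Choose a $\sigma$-fixed long root $\beta$ orthogonal to $\alpha$ as follows.
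\[
\begin{array}{c|cccccc}
\al G & A_{n-1}\ (n\ge4) & C_n\ (n\ge2) & B_3,\,D_4 & \text{larger } B_n,\,D_n
 & F_4 & E_n\\ \hline
\beta & e_2-e_{n-1} & 2e_2 & e_1-e_2 & e_3+e_4 & \alpha_2 & \alpha_4
\end{array}
\]
Then $\al J:=\gen{\al R_\beta,\al R_{-\beta}}$ centralises $\al K$, and
$J\cong\SL_2(q)$. Let $z'$ be the involution of $J$. Neither $z$ nor $z'$ is
central in $G$.

Let $\Gamma$ be the set of roots $\gamma$ with $\gamma(z)=-1$. It does not contain
$\pm\beta$, so $\gen{\gamma,\beta^\vee}\in\{0,\pm1\}$ for $\gamma\in\Gamma$. The
centraliser in $\al G$ of an element $t_0$ of our maximal torus is generated by
that torus and the $\al R_\gamma$ with $\gamma(t_0)=1$
\cite[Theorems 14.2 and 14.16]{mt}. Since $\al J$ centralises $z$, we have
$C_{\al G}(t)\le C_{\al G}(z)$ whenever $t$ is $\al J$-conjugate to such a $t_0$
with $\gamma(t_0)\ne1$ for all $\gamma\in\Gamma$.

\smallskip\noindent\textbf{Case (a):} $zz'\notin Z(G)$. Let $t:=zw$, where
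$w\in J$ has order four. We may take $t_0=z\beta^\vee(i)$ with $i^2=-1$, and then
$\gamma(t_0)\in\{-1,\pm i\}$ for $\gamma\in\Gamma$. So $z\in\Phi_G(ut)$ by
Lemma~\ref{lem:key}. The image of $\gen{ut}$ in $S$ has order $4p$, and its
involution is the image of $z'$, which differs from that of $z$. Hence $ut$ and
$z$ have incomparable images.

\smallskip\noindent\textbf{Case (b):} $zz'\in Z(G)$. Here $\al G$ has type $A_3$,
$C_2$, $B_3$ or $D_4$. Indeed, in the other groups of type $A$, $C$, $B$, $D$,
$F$ or $E$, the root $e_2-e_3$, $e_2-e_3$, $e_3$, $e_3-e_5$, $\alpha_3$ or
$\alpha_5$, respectively, takes the value $-1$ on $zz'$. The groups of these four
types over $\FF_3$ are in Table~\ref{tab:single}, with
$\psp_4(3)\cong\psu_4(2)$. So $q>3$, and $J$ has an element $t$ of odd prime order
dividing $q^2-1$. Take $t_0=\beta^\vee(\mu)$, where $\mu\ne1$. Each
$\gamma\in\Gamma$ satisfies $\gamma(z')=\gamma(z)=-1$, so
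$\gamma(t_0)=\mu^{\pm1}\ne1$. Again $z\in\Phi_G(ut)$, and the images are
incomparable because that of $ut$ has odd order greater than one.
\end{proof}

\subsection{Linear and unitary groups in characteristic two}

We use the following consequence of work of McLaughlin, Piper, Wagner, Pollatsek
and Kantor. See \cite[Theorem II]{kantor}, and \cite[\S1]{eberhard} for a
consolidated statement.

\begin{thm}\label{thm:transvections}
Let $p=2$ and $n\ge5$, and let $N$ be a finite irreducible subgroup of $\SL_n(k)$
generated by transvections. Then either $N$ preserves a non-degenerate
alternating form, or $N$ is conjugate to one of the following:
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item a monomial group $C_a^{n-1}\rtimes\rmn S_n$, with $a>1$ odd;
\item $\SL_n(q_0)$ or $\SU_n(q_0)$, for some power $q_0$ of $2$; or
\item the subgroup $3.\psu_4(3).2$ of $\SU_6(2)$, with $n=6$.
\end{enumerate}
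\end{thm}

\begin{prop}\label{prop:linear}
Theorem~\ref{thm:simple} holds when $G=\SL_n^\epsilon(q)$ with $q$ even.
\end{prop}

\begin{proof}
By our assumptions, $n\ge5$ and $G\ne\SU_6(2)$. In a block diagonal subgroup
$\SL_3^\epsilon(q)\times\SL_2^\epsilon(q)$, let $U$ be a Sylow $2$-subgroup of the
first factor, let $v\in U$ have order four, and let $t$ be an element of order
$q+1$ in the second factor. On $V:=k^n$, the element $v$ has one Jordan block of
size three, and its other blocks have size one. As $v\notin Z(U)$ and $|Z(G)|$
is odd, it suffices to prove that $U\le\Phi_G(vt)$.

Suppose that a maximal subgroup $M$ contains $v$ and $t$ but not $U$. Then
$G=\gen{M,U}$, so $M$ is irreducible on $V$ by Lemma~\ref{lem:jordan}. Suppose
that $M$ permutes the summands of a non-trivial direct decomposition of $V$. A
non-trivial orbit of $\gen v$ on the summands would span a direct summand of $V$
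induced from $\gen{v^2}$, on which all Jordan blocks of $v$ have even size. So
$v$ fixes each summand, and so does $U$, by Lemma~\ref{lem:jordan}. Then $G$
permutes the summands with $U$ in the kernel, and hence fixes them all, which is
absurd. Thus $M$ is primitive.

Let $N\trianglelefteq M$ be generated by the transvections in $M$, one of which
is $v^2$. By Clifford's theorem $V$ is a homogeneous $N$-module, and as $v^2-1$
has rank one, it is irreducible. We apply Theorem~\ref{thm:transvections}. An
$N$-invariant non-degenerate alternating form would be unique up to scalars, and
so preserved by the $2$-element $v$. This is impossible, since Jordan blocks of
odd size have even multiplicity in symplectic groups. In case (i), $O_{2'}(N)$
would be a non-scalar abelian normal subgroup of the primitive group $M$, which
is also impossible.

Hence (ii) or (iii) holds, and in a suitable basis $N\le\SL_n^\pm(q_0)$, with
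$q_0=2$ in (iii). Let $\phi$ be the standard endomorphism of $\SL_n(k)$ with
fixed points $\SL_n^\pm(q_0)$. As $t$ normalises $N$, the matrix $t^{-1}\phi(t)$
centralises $N$, and so is scalar. Therefore $\tr(t)\tr(t^{-1})\in\FF_{q_0}$.
This product is $(n+\mu+\mu^{-1})^2$, where $\mu$ has order $q+1$. It follows
that $\mu^{q_0}=\mu^{\pm1}$, and so $q_0\ge q$.

The orders of $\SL_n(q)$ and $\SU_n(q)$ differ by a factor less than two, so (ii)
gives $|N|>|G|/2$, a contradiction. In (iii) we obtain $G=\SL_6(2)$, but $N$
contains scalars of order three and this group does not.
\end{proof}

\subsection{The remaining groups in characteristic two}

Let $q=2^f$. Since $\Sp_{2n}(q)\cong\Omega_{2n+1}(q)$, we may assume that $\al G$
has type $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $F_4$ or $E_n$. Put $\epsilon:=+$ if $f$
is odd and $\epsilon:=-$ if $f$ is even, so that $3\nmid q-\epsilon$.

Now let $\beta$ be the unique simple root that is not orthogonal to $\alpha$. It
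is long and $\sigma$-fixed, and
$\al A_0:=\gen{\al K,\al R_\beta,\al R_{-\beta}}\cong\SL_3(k)$. If $\epsilon=+$,
put $\al A:=\al A_0$. If $\epsilon=-$, use the Lang--Steinberg Theorem in $\al L'$
to twist $\al A_0$ by the longest element of the Weyl group of $\al L$, and let
$\al A$ be the resulting $\sigma$-stable $\al L'$-conjugate. This Weyl element
interchanges $\beta$ and $\alpha-\beta$, the lowest and highest roots of
$\al Q/\al R$. So in both cases
\[
K\le A\cong\SL_3^\epsilon(q),
\]
and $U:=A\cap Q$ is a Sylow $2$-subgroup of $A$. Since $[Q,Q]\le R\le U$, we have
$U\trianglelefteq Q$. Fix $v\in U$ with $v^2=u$.

\begin{lemma}\label{lem:subfield}
Let $M$ be a non-parabolic maximal subgroup of $G$ containing $v$. Then $\FF_q$
has a subfield $\FF_{q_0}$, over which it has odd degree, such that:
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item $M\cap R=\{x_\alpha(c)\mid c\in\FF_{q_0}\}$;
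\item if ${}^gx_{-\alpha}(c)\in M$ with $g\in Q$, then $c\in\FF_{q_0}$; and
\item if $q_0=q$, then $U\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $q$ is even and $3\nmid q-\epsilon$, an irreducible maximal subgroup of
$\SL_3^\epsilon(q)$ of order divisible by four is a subfield subgroup
$\SL_3^\epsilon(q_1)$, with $q$ an odd power of $q_1$. This is due to Hartley; see
\cite[Tables 8.3--8.6]{bhrd}. By induction, every irreducible subgroup of order
divisible by four is conjugate to some $\SL_3^\epsilon(q_0)$, with $q$ an odd
power of $q_0$.

Take any $u'={}^gx_{-\alpha}(c)\in M$ with $g\in Q$ and $c\ne0$. One exists by
Lemma~\ref{lem:opposite}. Since ${}^gU=U$, the group $X:=M\cap{}^gA$ contains $v$
and $u'$. In the natural module for ${}^gA$, the only proper non-zero
$v$-invariant subspaces are the centre and axis of the transvection $u$, and $u'$
stabilises neither. So $X$ is irreducible, and is conjugate to some
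$\SL_3^\epsilon(q_0)$ as above.

Now $M\cap R=X\cap R$ consists of the matrices $1+a(u-1)$ with $a\in\FF_{q_0}$.
This proves (i), and shows that $q_0$ does not depend on $u'$. The product of two
transvections of $X$ has trace in $\FF_{q_0}$, and $\tr(uu')=1+c$, which gives
(ii). If $q_0=q$, then $X={}^gA\ge U$.
\end{proof}

\begin{prop}\label{prop:even}
Theorem~\ref{thm:simple} holds for these groups when $q>2$.
\end{prop}

\begin{proof}
If $f$ is even, then $\FF_4\subseteq\FF_{q_0}$ in Lemma~\ref{lem:subfield}.
Together with Lemma~\ref{lem:opposite}, this shows that $\Phi_G(v)$ contains
$x_\alpha(\omega)$ for $\omega\in\FF_4\setminus\FF_2$. This is an involution other
than $v^2$, so we are done.

Suppose that $f$ is odd. Let $\tau$ be the coweight $e_1-e_2-e_3$ in types $B_n$
and $D_n$, let it be $\alpha_1^\vee+\alpha_6^\vee$ in type $E_6$, and let it be
$\alpha_4^\vee$ otherwise. Then $\tau$ is invariant under the diagram symmetry
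induced by $\sigma$, is orthogonal to $\alpha$ and $\beta$, and satisfies
$|\gen{\gamma,\tau}|\le2$ for all roots $\gamma$. Let $\lambda$ generate
$\FF_q^\times$. As $2\tau$ is a cocharacter, we may put
$t:=(2\tau)(\sqrt\lambda)$. This is a non-central element of $G$ of odd order
that centralises $A$. It suffices to show that $R\le\Phi_G(vt)$, since any
$y\in R\setminus\gen u$ will then serve.

Suppose that a maximal subgroup $M$ contains $v$ and $t$ but not $R$. Then $M$ is
not parabolic, and $q_0<q$ in Lemma~\ref{lem:subfield}. Let $V$ be the
irreducible $\al G$-module of highest weight $\alpha$, with highest weight vector
$e$. Its non-zero weights are roots. It is irreducible for $G$, by Steinberg's
restriction theorem \cite[Theorem 5.4.1]{kl}, and it has a non-degenerate
$\al G$-invariant bilinear form $\kappa$. Scale the form so that
$\kappa(e,se)=1$. We shall show that $M$ is realised on $V$ over $\FF_{q_0}$.

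First, let $V_0$ be the span of the orbit $Me$. On $V$ we have
$x_\alpha(c)=1+cD_1+c^2D_2$, where $D_j$ raises weights by $j\alpha$. In
particular, $D_2V\subseteq ke\subseteq V_0$. Since $u$ stabilises $V_0$, so does
$D_1$, and hence so does $R$. As $G=\gen{M,R}$, we conclude that $V_0=V$.

Next, we claim that $\kappa(e,me)\in\FF_{q_0}$ for all $m\in M$. By the Bruhat
decomposition, this value is zero unless $m=gsh$ with $g\in Q$ and $h\in P$. In
that case, write $he=ce$. The group $\al P$ acts on $ke$ and on $\al R$ by the same
character, so ${}^hu=x_\alpha(c)$ and ${}^mu={}^gx_{-\alpha}(c)$. As $g$ fixes $e$,
we have $\kappa(e,me)=c$, and the claim follows from
Lemma~\ref{lem:subfield}(ii).

Choose a basis $(b_i)$ of $V$ from $Me$. The matrices $(\kappa(b_i,b_j))$ and
$(\kappa(b_i,tb_j))$ have entries in $\FF_{q_0}$, and therefore so does the matrix
of $t$. Thus $\rmn{Gal}(\FF_q/\FF_{q_0})$ permutes the eigenvalues of $t$ other
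than $1$. These form a non-empty subset of $\{\lambda^{\pm1},\lambda^{\pm2}\}$, and
each generates $\FF_q$. The Galois group has odd order at least three, so an orbit
contains at least three eigenvalues, and hence a pair $\nu\ne\nu^{-1}$. But an
automorphism of odd order cannot send $\nu$ to $\nu^{-1}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:two}
Theorem~\ref{thm:simple} holds for these groups when $q=2$.
\end{prop}

\begin{proof}
Here $U$ is dihedral of order eight, and by Lemma~\ref{lem:subfield}(iii) it lies
in every non-parabolic maximal subgroup containing $v$. We shall find $x$ with
$v\in\gen x$ such that every parabolic subgroup containing $x$ contains $U$. Then
$U\le\Phi_G(x)$, and any $y\in U\setminus\gen v$ will serve.

\smallskip\noindent\textbf{Case (a):} $G\cong\Sp_{2n}(2)$. The group $A$ is a Levi
subgroup $\GL_3(2)$ of a natural subgroup $\Sp_6(2)$. Its normaliser there is
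$\rmn{Aut}(\psl_3(2))\cong\rmn{PGL}_2(7)$, so $U$ lies in a dihedral subgroup of
$\Sp_6(2)$ of order $16$. In this subgroup, choose $x$ with $x^2=v$. On the
$6$-space, $v$ has two Jordan blocks of size three, so $x$ has a single block. By
Lemma~\ref{lem:jordan}, $U$ stabilises every $x$-invariant subspace of the natural
module for $G$, as required.

\smallskip\noindent\textbf{Case (b):} all other groups. It suffices to find
$t\in G$ of odd order such that $\al A$ lies in a simple factor $\al D$ of
$C_{\al G}(t)$ of type $A_\ell$. Indeed, a parabolic subgroup of $\al G$ containing
$x:=vt$ contains a Borel subgroup of $C_{\al G}(t)$. It therefore meets $\al D$ in
a parabolic subgroup containing $v$. As $\al A$ is a block $\SL_3(k)$ in $\al D$,
this subgroup contains $U$, by Lemma~\ref{lem:jordan}.

If $G\cong\Omega_{2n}^\pm(2)$, then $A$ lies in a natural subgroup
$\Omega_6^+(2)$. Let $t$ generate a cyclic maximal torus of order $2^{n-3}\mp1$ in
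the complementary subgroup $\Omega_{2n-6}^\pm(2)$. Since $S\ne\oo_8^+(2)$, the
fixed space of $t$ is exactly the $6$-space, and $\al D$ has type $D_3=A_3$.

If $G$ is exceptional, take a $\sigma$-stable subsystem subgroup $\al D\al E$ of
maximal rank, with $\al A\le\al D$, as follows.
\[
\begin{array}{c|cccc}
\al G & F_4 & E_6 & E_7 & E_8\\ \hline
\al D,\ \al E & A_2,\ \tilde A_2 & A_2,\ A_2A_2 & A_5,\ A_2 & A_4,\ A_4\\
m & 3&3&3&5\\
\text{module} & S^2V & V\otimes V & V & V\oplus\Lambda^2V
\end{array}
\]
The group $\al E$ contains $\SL(V)=\SL_m(k)$ with fixed points $\SL_m(2)$. In type
$E_6$, twisted or not, we use the copy inside the subgroup $F_4$. Up to sign, each
root outside $\al D\al E$ restricts to a weight of the module in the last row
\cite[Proposition 2.1]{ls}. Let $t\in\SL_m(2)$ have order $2^m-1$. Its eigenvalues
on $V$ are the $\mu^{2^i}$, for some $\mu$ of that order. Since $-1$ is not a power
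of $2$ modulo $7$ or $31$, no eigenvalue and no product of two eigenvalues is $1$.
Hence $\al D\le C_{\al G}(t)\le\al D\al E$, and $\al D$ is a simple factor of
$C_{\al G}(t)$.
\end{proof}

By the classification of finite simple groups, the propositions of this section
together prove Theorem~\ref{thm:simple}.

\section{The independence property implies supersolubility}\label{sec:reduction}

From now on, $G$ is an arbitrary finite group.

\begin{lemma}\label{lem:comparable}
If $G$ has the independence property and $y\in\Phi_G(x)$, then $x$ and $y$ are
comparable.
\end{lemma}

\begin{proof}
Otherwise $x$ and $y$ lie in a minimal generating set $X$. A maximal subgroup
containing $X\setminus\{y\}$ then contains $x$ but not $y$.
\end{proof}

The next lemma is all that is needed to pass from simple groups to arbitrary
groups.

\begin{lemma}\label{lem:subnormal}
If $N$ is subnormal in $G$ and $x\in N$, then $\Phi_N(x)\le\Phi_G(x)$.
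\end{lemma}

\begin{proof}
We may assume that $N$ is normal. Let $M$ be a maximal subgroup of $G$ containing
$x$ but not $N$, and let $D$ be the intersection of the maximal subgroups of $N$
containing $M\cap N$. Then $M$ normalises $D$, and $DM\cap N=D<N$. So $DM=M$, and
$\Phi_N(x)\le D\le M$.
\end{proof}

\begin{prop}\label{prop:frattini}
Cyclic groups of prime power order and $Q_8$ have the independence property. Any
other group with this property has trivial Frattini subgroup.
\end{prop}

\begin{proof}
A cyclic group of prime power order has no incomparable pairs, and every
incomparable pair in $Q_8$ is a minimal generating set.

Suppose that $G$ has the property and $\Phi(G)\ne1$. By
Lemma~\ref{lem:comparable}, each element of $\Phi(G)$ is comparable with every
element of $G$. So $G$ has a unique subgroup of prime order, and is a cyclic
$p$-group or a generalised quaternion group \cite[Theorem 5.4.10]{gorenstein}. A
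generalised quaternion group of order at least $16$ has elements of order four
both inside and outside its Frattini subgroup, and these are incomparable.
\end{proof}

\begin{thm}\label{thm:supersoluble}
Suppose that $G$ has the independence property and $\Phi(G)=1$. Then
$G=(W_1\times\dots\times W_r)\rtimes H$, where the $W_i$ are elementary abelian
groups for distinct primes, and $H$ is abelian and acts non-trivially by scalars
on each $W_i$. In particular, $G$ is supersoluble.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:simple} and Lemmas~\ref{lem:comparable}
and~\ref{lem:subnormal}, $G$ has no non-abelian simple subnormal subgroup. So its
socle $F$ is abelian. As $\Phi(G)=1$, there is a complement $H_0$ to $F$
\cite[III.4.4]{huppert}. The group $C_{H_0}(F)$ is normal in $G$ and meets $F$
trivially, so $H_0$ acts faithfully on $F$.

Every maximal subgroup $M$ of $G$ satisfies $F\le M$ or $FM=G$, and in both cases
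$M\cap F\trianglelefteq G$. Hence $\Phi_G(a)$ contains all conjugates of $a$, for
each $a\in F$. If $a$ has prime order, then Lemma~\ref{lem:comparable} gives
$\gen a\trianglelefteq G$. Thus $H_0$ acts by scalars on each of the elementary
abelian Sylow subgroups of $F$, and so $H_0$ is abelian. Let the $W_i$ be the Sylow
subgroups of $F$ that are not central in $G$, and let $H$ be the product of $H_0$
and the central ones.
\end{proof}

\section{Classifying the supersoluble examples}\label{sec:supersoluble}

To finish the proof of Theorem~\ref{thm:main}, we may assume that
\[
G=W\rtimes H,\qquad W=W_1\times\dots\times W_r,\qquad
W_i=V_i^{\delta_i}=\FF_{p_i}^{\delta_i},
\]
where the primes $p_i$ are distinct, and the abelian group $H$ acts on $W_i$
through a non-trivial character $\chi_i\colon H\to\FF_{p_i}^\times$. Thus
Condition (b) holds, and we must show that the independence property is
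equivalent to Conditions (a), (c) and (d).

We let $G$ act on the affine space $W_i$, with $wh$ acting as
$a\mapsto\chi_i(h)a+w_i$, where $w_i$ is the component of $w\in W$ in $W_i$. This
map is a translation if $i\in I_h$, and has a unique fixed point otherwise. By a
\emph{hyperplane} we mean an affine hyperplane $E$ of some $W_i$. We write $G_E$
for its stabiliser, and call its translates in $W_i$ \emph{parallel} to it.

\begin{lemma}\label{lem:maximals}
The maximal subgroups of $G$ are the groups $WH_1$, with $H_1$ maximal in $H$, and
the stabilisers of hyperplanes. All have prime index. Two distinct maximal
subgroups have product $G$, unless they are the stabilisers of parallel
hyperplanes.
\end{lemma}

\begin{proof}
The orbit of a hyperplane $E\subset W_i$ consists of its $p_i$ translates, so
$|G:G_E|=p_i$. Conversely, let $M$ be a maximal subgroup with $W_i\not\le M$. Every
subspace of $W_i$ is normal in $G$, so $E_0:=M\cap W_i$ has codimension one and
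$|G:M|=p_i$. Hence $W_j\le M$ for $j\ne i$, and $M$ acts on the affine line
$W_i/E_0$ through the abelian group $M/(M\cap W)\cong H$. Some element of $M$ has a
unique fixed point on this line. So $M$ fixes that point, and is the stabiliser of
a hyperplane.

The last claim is clear if one of the subgroups contains $W$, as it is then
normal. If $E\subset W_i$ and $E'$ are non-parallel hyperplanes, then $G_{E'}$
contains a translation of $W_i$ that moves $E$. It is therefore transitive on the
$p_i$ translates of $E$, and $G=G_{E'}G_E$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $G$ has the independence property, then Conditions {\upshape(a)},
{\upshape(c)} and {\upshape(d)} hold.
\end{prop}

\begin{proof}
For (a), let $\delta_i=1$, choose $h\in H$ with $\chi_i(h)$ of prime order, and let
$v\in W_i$ be non-trivial. The elements $h$ and $vh$ do not commute, so there is a
minimal generating set $\{h,vh\}\sqcup Y$. Choose maximal subgroups
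$M_1\supseteq\{h\}\cup Y$ and $M_2\supseteq\{vh\}\cup Y$. They are distinct and
neither contains $v$, so they are the stabilisers of two distinct points of the
line $W_i$. Hence $Y$ acts trivially on this line, and
$\chi_i(H)=\gen{\chi_i(h)}$ has prime order.

For (c), suppose that $h\in H$ and $v\in W_i$ both have order $p_i$. Then
$\chi_i(h)=1$, so $h$ acts trivially on the affine space $W_i$. By
Lemma~\ref{lem:maximals}, every maximal subgroup contains $v$ or $h$, and so
$h\in\Phi_G(vh)$. But $h$ and $vh$ are incomparable, contradicting
Lemma~\ref{lem:comparable}.

For (d), let $y\in\gen x\Phi(H)$ with $I_x\subseteq I_y$. If $I_x=\varnothing$, put
$v:=1$, and otherwise let $v$ be a non-trivial element of $W_j$ for some
$j\in I_x$. We claim that $y\in\Phi_G(vx)$. A maximal subgroup $WH_1$ containing
$vx$ contains $\gen x\Phi(H)$. Suppose that $vx$ stabilises a hyperplane
$E\subset W_i$. If $i\in I_x$, then $y$ acts trivially on $W_i$. If $i\notin I_x$,
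then $vx$ acts as a non-trivial scalar, so $0\in E$ and again $y$ stabilises $E$.
This proves the claim, and so $y$ and $vx$ are comparable. If $v\ne1$, then
$vx\notin H$, so $y\in\gen{vx}$. Projecting to $H$ gives $y\in\gen x$.
\end{proof}

We prove the converse in two steps.

\begin{lemma}\label{lem:separate}
Assume Conditions {\upshape(a)--(d)}. If $g_2\in\Phi_G(g_1)$, then $g_1$ and $g_2$
are comparable.
\end{lemma}

\begin{proof}
Write $g_1=vx$ and $g_2=wy$, with $v,w\in W$ and $x,y\in H$. Conjugating by an
element of $W$, we may assume that $g_1$ fixes the origin of $W_i$ for each
$i\notin I_x$. Then $v_i=0$ for these $i$, and $\gen{g_1}=\gen v\times\gen x$ by (c).
As $H$ is abelian, the maximal subgroups containing $W$ and $g_1$ show that
$y\in\Phi_H(x)=\gen x\Phi(H)$.

If $i\notin I_x$, then $g_2$ stabilises every hyperplane through the origin of
$W_i$, so $w_i=0$. Now let $i\in I_x$. If $\gen{v_i}\ne W_i$, then each coset of
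$\gen{v_i}$ is an intersection of $g_1$-invariant hyperplanes. So $g_2$ acts
trivially on $W_i/\gen{v_i}$, which gives $i\in I_y$ and $w_i\in\gen{v_i}$. If
$\gen{v_i}=W_i$, then $\ker\chi_i$ is a maximal subgroup of $H$, by (a). It contains
$x$ and hence $y$, and we reach the same conclusion.

Thus $I_x\subseteq I_y$, and $w\in\gen v$ by (b). If $I_x=\varnothing$, then
$g_1=x$ and $g_2=y$ are comparable by (d). Otherwise (d) gives $y\in\gen x$, and so
$g_2\in\gen{g_1}$.
\end{proof}

\begin{prop}\label{prop:sufficient}
If Conditions {\upshape(a)--(d)} hold, then $G$ has the independence property.
\end{prop}

\begin{proof}
Let $g_1$ and $g_2$ be incomparable. By Lemma~\ref{lem:separate}, there are maximal
subgroups $M_1$ and $M_2$ with $g_1\in M_1\setminus M_2$ and
$g_2\in M_2\setminus M_1$. We claim that they can be chosen so that
$D:=M_1\cap M_2$ has prime index in $M_1$.

If $M_1M_2=G$, then $|M_1:D|=|G:M_2|$ is prime. Otherwise, $M_1$ and $M_2$ are the
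stabilisers of distinct parallel hyperplanes $E_1$ and $E_2$ of some $W_i$. Each
$g_j$ stabilises exactly one of these, so it is not a translation, and it has a
unique fixed point $c_j\in E_j$. The hyperplanes of $W_i$ stabilised by $g_j$ are
precisely those through $c_j$. If $\delta_i=1$, then $D$ is the kernel of the action
on $W_i$, and $|M_1:D|=|\chi_i(H)|$ is prime by (a). If $\delta_i\ge2$, replace $E_2$
by a hyperplane through $c_2$ that misses $c_1$ and is not parallel to $E_1$. Then
$M_1M_2=G$, and the claim follows.

Now $\gen{D,g_1}=M_1$, and so $\gen{D,g_1,g_2}=G$. Choose $Y\subseteq D$ minimal
subject to $\gen{Y,g_1,g_2}=G$. Since $\gen{Y,g_j}\le M_j$ for $j=1,2$, the
generating set $Y\cup\{g_1,g_2\}$ is minimal.
\end{proof}

Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:frattini},
Theorem~\ref{thm:supersoluble}, and Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient}.

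\end{document}
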